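\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Biharmonic surfaces with parallel mean curvature]
{A short local proof of the classification of biharmonic surfaces
with parallel mean curvature in $\CP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fetcu and Pinheiro classified the complete proper-biharmonic surfaces in
$\CP^n(\rho)$ with parallel mean curvature vector $H$ and non-negative
Gaussian curvature. We give a short proof that uses only the structure
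equations and linear ordinary differential equations. It rests on the
pointwise identity $A_HT=\frac{\rho}{2}T$, where $T$ is the tangent part of
$JH$. The proof needs neither completeness nor the curvature assumption.
\end{abstract}

\maketitle

\section{Introduction}

An immersed surface is \emph{pmc} if its mean curvature vector $H$ is parallel
in the normal bundle. It is \emph{biharmonic} \cite{J} if
\begin{equation}\label{def}
\Delta H+\sum_j\bar R(H,e_j)e_j=0,
\end{equation}
where $\Delta=\trace\bar\nabla^2$ and $e_1,e_2$ is an orthonormal tangent
frame. It is \emph{proper}-biharmonic if in addition $H\not\equiv0$. It is
\emph{pseudo-umbilical} if the shape operator $A_H$ is a multiple of the
identity.

Let $\CP^n(\rho)$ have holomorphic sectional curvature $\rho$ and complex
structure $J$. We write $\Sp^m(c)$ for the sphere of curvature $c$, $S^1_r$ for
the circle of radius $r$ in $\C$, and
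$\pi:\Sp^{2n+1}(\rho/4)\to\CP^n(\rho)$ for the Hopf fibration. A curve with
Frenet frame $X_1,\dots,X_r$ is a \emph{holomorphic helix of order $r$}
(a \emph{circle} if $r=2$) if its curvatures $\kappa_j$ and its complex torsions
$\tau_{jk}=\ip{X_j}{JX_k}$ are constant.

\begin{theorem}\label{main}
Let $\Sigma$ be a connected proper-biharmonic pmc surface in $\CP^n(\rho)$.
Then $\Sigma$ is totally real, and one of the following holds.
\begin{enumerate}
\item[(i)] $\Sigma$ is pseudo-umbilical, $|H|=\sqrt\rho/2$ and $n\ge3$. Its
horizontal lift, defined on the universal cover, is minimal in a small
hypersphere $\Sp^{2n}(\rho/2)\subset\Sp^{2n+1}(\rho/4)$.

\item[(ii)] $\Sigma$ is a flat Lagrangian proper-biharmonic pmc surface in a
totally geodesic $\CP^2(\rho)$. Up to a holomorphic isometry, its image is an
open part of one of the two tori
\[
\pi\big(S^1_{r}\times S^1_{s}\times S^1_{s}\big),\qquad
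r^2=\frac4\rho\cdot\frac{9\pm\sqrt{41}}{20},\quad
s^2=\frac4\rho\cdot\frac{11\mp\sqrt{41}}{40}.
\]

\item[(iii)] $\Sigma$ is flat and lies in a totally geodesic $\CP^3(\rho)$. It
has local Euclidean coordinates $(u,v)$ whose $u$-lines and $v$-lines are
congruent to arcs of curves $\gamma_1$ and $\gamma_2$, respectively. Here
$\gamma_1:\R\to\CP^2(\rho)\subset\CP^3(\rho)$ is a holomorphic helix of
order $4$ with
\begin{gather*}
\kappa_1=\sqrt{\frac{7\rho}{6}},\qquad
\kappa_2=\frac12\sqrt{\frac{5\rho}{42}},\qquad
\kappa_3=\frac32\sqrt{\frac{\rho}{42}},\\
\tau_{12}=-\tau_{34}=\frac{11\sqrt{14}}{42},\qquad
\tau_{23}=-\tau_{14}=\frac{\sqrt{70}}{42},\qquad
\tau_{13}=\tau_{24}=0,
\end{gather*}
and $\gamma_2:\R\to\CP^3(\rho)$ is a circle with $\kappa=\sqrt{\rho/2}$ and
$\tau_{12}=0$. These curves exist and are unique up to holomorphic isometries.
\end{enumerate}
If $\Sigma$ is complete, then the lift in {\rm(i)} is complete, the image in
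{\rm(ii)} is the whole torus, and in {\rm(iii)} the coordinates identify the
universal cover with $\R\times\R$, so that $\Sigma=\gamma_1\times\gamma_2$ in
the sense of \cite{FP}.
\end{theorem}

\subsection*{Previous results}
For complete surfaces with Gaussian curvature $K\ge0$, this is the main theorem
of Fetcu and Pinheiro \cite{FP}. To show that the surface is pseudo-umbilical or
flat, they use two holomorphic quadratic differentials, the Simons type formula
of Cheng and Yau, an a priori bound, analyticity, and Huber's parabolicity
theorem. To identify the surfaces, they use the Eschenburg--Tribuzy reduction of
codimension, results on biharmonic submanifolds of spheres and on Hopf lifts
\cite{BMO,FLMO}, the Maeda--Adachi theorems on helices \cite{MA}, and Sasahara's
classification of biharmonic Lagrangian surfaces with constant $|H|$ \cite{S}.

Bibi, Chen, Fetcu and Oniciuc \cite{BCFO} later proved total reality without
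global hypotheses, from the tangent part of \eqref{def} alone. Together with a
theorem of Nistor \cite{N}, this gives a second route to the alternative
``pseudo-umbilical or flat''. That route is still global, and still assumes
completeness and $K\geq0$. Fu, Luo and Oniciuc \cite{FLO} recently reproved
Sasahara's theorem and characterized the tori in (ii) among proper-biharmonic
Lagrangian surfaces by constancy of $K$.

\subsection*{What is new}
One contraction of the Ricci equation gives
\[
A_HT=\tfrac{\rho}{2}\,T,\qquad T=(JH)^\top .
\]
It follows at once that $A_H$ has constant eigenvalues. This replaces all of the
global analysis. If the eigenvalues differ, the second fundamental form is found
by solving linear equations, and one Codazzi equation separates (ii) from (iii).
None of the results listed above is used. Besides being shorter, the proof
removes the hypotheses of completeness and $K\ge0$, which to our knowledge had
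not been done. Section~\ref{converse}, which is not needed for the theorem,
gives a closed formula for the surface in (iii) and shows that surfaces
violating $K\ge0$ do occur.

Two short computations below follow known ones. The use of the Gauss equation in
Step~4 condenses an argument of \cite{FP}, and Step~5 follows \cite{S} (see also
\cite{FLO}).

\section{Conventions}

Rescaling the metric, we take $\rho=4$. To return to general $\rho$, multiply
lengths by $2/\sqrt\rho$, and $|H|$ and the $\kappa_j$ by $\sqrt\rho/2$. The
curvature tensor is then
\begin{equation}\label{curv}
\bar R(X,Y)Z=\ip YZX-\ip XZY+\ip{JY}ZJX-\ip{JX}ZJY+2\ip X{JY}JZ.
\end{equation}
Passing to the universal cover, we assume that $\Sigma$ is simply connected. We
write $\sigma$ for the second fundamental form and
$\sigma_{jk}=\sigma(e_j,e_k)$.

The curvature of the Hopf connection is a multiple of the K\"ahler form. Hence a
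curve, or a simply connected totally real surface, has a horizontal isometric
lift $x$ to the unit sphere of $\C^{n+1}$ (see \cite{R}). We identify vector
fields along $\pi\circ x$ with their horizontal lifts. These are the maps $V$
into $\C^{n+1}$ with $(V,x)=0$, where $(V,W)=\ip VW+i\ip V{iW}$ is the Hermitian
product. Then $J$ is multiplication by $i$, and for tangent $X$
\begin{equation}\label{lift}
dx(X)=X,\qquad dV(X)=\bar\nabla_XV-(V,X)\,x .
\end{equation}

Uniqueness for linear ordinary differential equations, applied along paths,
gives the following principle.
\begin{itemize}
\item[(U)] Let maps $F_1,\dots,F_m$ from a connected manifold to $\C^{n+1}$
satisfy $dF_k=\sum_l\theta_{kl}F_l$ for given complex $1$-forms $\theta_{kl}$.
Then they stay in the complex span of their values at any one point. They are
determined, up to a unitary map, by the products $(F_k,F_l)$ at that point.
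\end{itemize}

\section{Proof of Theorem \ref{main}}

Put $A=A_H$ and $h=|H|^2$, and write $JH=T+N$ with $T$ tangent and $N$ normal.
Then $h$ is a positive constant, $\trace A=2h$, and $\bar\nabla_XH=-AX$.

\subsection*{Step 1. The surface is totally real}
Differentiating $\bar\nabla_XH=-AX$ gives
$\Delta H=-\Div A-\sum_j\sigma(e_j,Ae_j)$ and
\begin{equation}\label{RH}
\bar R(X,Y)H=(\nabla_YA)X-(\nabla_XA)Y+\sigma(AX,Y)-\sigma(X,AY).
\end{equation}
By \eqref{curv}, $\sum_j\bar R(H,e_j)e_j=2H-3JT$. Put $X=e_j$ in \eqref{RH},
pair with $e_j$ and sum. Since $\trace A$ is constant, this gives
$\Div A=3(JT)^\top$. The tangent part of \eqref{def} is therefore
$-6(JT)^\top=0$, and a pmc surface is biharmonic if and only if
\begin{equation}\label{B}
(JT)^\top=0,\qquad \sum_j\sigma(e_j,Ae_j)=2H-3JT .
\end{equation}

The $1$-form $\alpha(X)=\ip{JH}X=\ip TX$ satisfies
\[
d\alpha(e_1,e_2)=-\ip{JAe_1}{e_2}+\ip{JAe_2}{e_1}=-2h\ip{Je_1}{e_2}.
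\]
On the open set where $\ip{Je_1}{e_2}\ne0$, the condition $(JT)^\top=0$ forces
$T=0$, and hence $d\alpha=0$. So this set is empty, and $\Sigma$ is totally
real.

\subsection*{Step 2. The eigenvalues of $A$ are constant}
Now \eqref{curv} shows that $\bar R(X,Y)H$ is the normal vector
$\ip TXJY-\ip TYJX$. So \eqref{RH} splits into the Codazzi and Ricci equations
\begin{align}
(\nabla_XA)Y&=(\nabla_YA)X,\label{Cod}\\
\sigma(AX,Y)-\sigma(X,AY)&=\ip TXJY-\ip TYJX.\label{Ric}
\end{align}
Differentiating $\ip Y{JZ}=0$ gives the familiar fact that
$C(X,Y,Z)=\ip{\sigma(X,Y)}{JZ}$ is totally symmetric. By the definition of $H$
and by \eqref{B},
\[
\sum_jC(e_j,e_j,Z)=-2\ip TZ,\qquad \sum_jC(e_j,Ae_j,Z)=-5\ip TZ .
\]
Put $Y=e_j$ in \eqref{Ric}, pair with $Je_j$ and sum. The result is
$-2\ip T{AX}+5\ip TX=\ip TX$, that is,
\begin{equation}\label{key}
\boxed{AT=2T.}
\end{equation}
Also, pairing \eqref{B} with $H$ gives
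\begin{equation}\label{norm}
|A|^2=2h+3|T|^2 .
\end{equation}
Where $T\neq0$, \eqref{key} gives $\det A=2(2h-2)$. Where $T=0$, \eqref{norm}
gives $\det A=2h^2-h$. The continuous function $\det A$ thus takes at most two
values, so it is constant. Hence the eigenvalues $\lambda_1,\lambda_2$ of $A$
are constant. By \eqref{norm}, so are $t=|T|$ and $|N|^2=h-t^2$.

\subsection*{Step 3. Equal eigenvalues give (i)}
If $A=hI$, then \eqref{Ric} gives $T=0$, and \eqref{norm} gives $h=1$. The
vectors $e_1,e_2,H$ are Hermitian orthonormal, so $n\ge3$. By \eqref{lift},
$dH=-dx$, so $c=(x+H)/2$ is constant. Since $\ip{x-c}c=0$ and $|x-c|^2=1/2$, the
lift lies in the small hypersphere with centre $c$ and radius $1/\sqrt2$. Its
mean curvature vector in $\C^{n+1}$ is $H-x=-2(x-c)$, which is normal to this
hypersphere. So the lift is minimal there. Being isometric, it is complete if
$\Sigma$ is.

\subsection*{Step 4. Distinct eigenvalues determine $\sigma$}
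From now on $\mu=\lambda_1-\lambda_2\ne0$, and we choose the frame so that
$Ae_j=\lambda_je_j$. Equation \eqref{Cod} reads
$-\mu\nabla_{e_1}e_2=\mu\nabla_{e_2}e_1$. The left side is a multiple of $e_1$
and the right side is a multiple of $e_2$, so both vanish. Thus the frame is
parallel, $K=0$, and $\bar\nabla_{e_j}e_k=\sigma_{jk}$. The dual coframe is
$du,dv$ for a local isometry $(u,v):\Sigma\to\R^2$, which is a global isometry
if $\Sigma$ is complete.

Suppose $t=0$. Then $\sigma_{12}=0$ by \eqref{Ric}, and
$\lambda_1\sigma_{11}+\lambda_2\sigma_{22}=2H=\sigma_{11}+\sigma_{22}$ by
\eqref{B}. So each $\sigma_{jj}$ is a multiple of $H$, namely $\lambda_jH/h$.
The Gauss equation gives $K=1+(\det A)/h=2h>0$, a contradiction.

So $t>0$, and by \eqref{key} we may take $e_1=T/t$ and $A=\diag(2,2-\mu)$. Then
$H=-J(te_1+N)$, and \eqref{Ric} and \eqref{B} give
\begin{equation}\label{sigma}
\mu\,\sigma_{12}=tJe_2,\qquad
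\mu\,\sigma_{22}=2H+3tJe_1=J(te_1-2N),\qquad
\sigma_{11}=2H-\sigma_{22}.
\end{equation}
Consequently
\[
\mu e_1=\mu\bar R(e_1,e_2)e_2
=\bar\nabla_{e_1}(2H+3tJe_1)-\bar\nabla_{e_2}(tJe_2)
=-4e_1+tJ(6H-4\sigma_{22}).
\]
The normal part of this equation is $t(6-8/\mu)N=0$. Hence $N=0$ or $\mu=4/3$.

\subsection*{Step 5. $N=0$ gives (ii)}
By \eqref{sigma}, there are constants $a,b$ with
\[
\sigma_{11}=aJe_1,\qquad \sigma_{12}=bJe_2,\qquad \sigma_{22}=bJe_1 .
\]
The Gauss equation is $1+ab-b^2=0$, so $a=b-1/b$. Since $A=-t\diag(a,b)$ and
$h=t^2$, equation \eqref{norm} says $a^2+b^2=5$. Thus $2b^4-7b^2+1=0$, that is,
$b^2=(7\pm\sqrt{41})/4$. By \eqref{lift},
\[
x_{uu}=iax_u-x,\qquad x_{uv}=ibx_v,\qquad x_{vv}=ibx_u-x,
\]
and $x,x_u,x_v$ are Hermitian orthonormal. With $k=\sqrt{1+b^2}$, the map
\begin{equation}\label{torus}
\frac1k\Big(b\,e^{-iu/b},\ \tfrac1{\sqrt2}\,e^{i(bu+kv)},\
\tfrac1{\sqrt2}\,e^{i(bu-kv)}\Big)\in\C^3
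\end{equation}
has the same properties. By (U), it equals $x$ up to a unitary map. So $\Sigma$
is Lagrangian in a totally geodesic $\CP^2$, where it is still pmc and satisfies
\eqref{B}. As $(u,v)$ ranges over $\R^2$, the Hopf circles through \eqref{torus}
fill $S^1_r\times S^1_s\times S^1_s$, with
\[
s^2=\frac1{2k^2}=\frac{11\mp\sqrt{41}}{40},\qquad
r^2=1-2s^2=\frac{9\pm\sqrt{41}}{20}.
\]

\subsection*{Step 6. $N\ne0$ gives (iii)}
Here $A=\diag(2,2/3)$, so $h=4/3$. By \eqref{norm}, $t^2=16/27$ and
$|N|^2=20/27$. Put $e_3=N/|N|$. Since $\ip N{Je_j}=\ip H{e_j}=0$ for $j=1,2$,
the vectors $e_1,e_2,e_3$ are Hermitian orthonormal, and
\begin{equation}\label{JH}
\sqrt{27}\,JH=4e_1+2\sqrt5\,e_3 .
\end{equation}
We have $\bar\nabla_{e_j}e_k=\sum_l(M_j)_{kl}Je_l$ for $j=1,2$ and $k=1,2,3$,
where
\[
M_1=\frac1{\sqrt{27}}
\begin{pmatrix}-11&0&-\sqrt5\\0&3&0\\-\sqrt5&0&2\end{pmatrix},\qquad
M_2=\frac1{\sqrt3}
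\begin{pmatrix}0&1&0\\1&0&-\sqrt5\\0&-\sqrt5&0\end{pmatrix}.
\]
Indeed, the first two rows of each matrix are \eqref{sigma}. The third rows
follow by differentiating \eqref{JH}, using
$\bar\nabla_{e_j}JH=-\lambda_jJe_j$. With $\partial_1=\partial_u$ and
$\partial_2=\partial_v$, \eqref{lift} becomes
\begin{equation}\label{system}
\partial_jx=e_j,\qquad
\partial_je_k=i\sum_l(M_j)_{kl}\,e_l-\delta_{jk}\,x .
\end{equation}
By (U), $x$ stays in a $\C^4$, so $\Sigma$ lies in a totally geodesic $\CP^3$.
Along a $u$-line the equations for $x,e_1,e_3$ form a closed system, so each
$u$-line lies in a $\CP^2$.

Along a $u$-line consider the orthonormal vectors
\[
X_1=e_1,\quad X_2=-\frac{J(11e_1+\sqrt5\,e_3)}{3\sqrt{14}},\quad
X_3=-e_3,\quad X_4=\frac{J(\sqrt5\,e_1-11e_3)}{3\sqrt{14}} .
\]
Writing a prime for the covariant derivative, we read from $M_1$ that
\[
X_1'=\sqrt{\tfrac{14}3}\,X_2,\qquad
X_3'=-\sqrt{\tfrac5{42}}\,X_2+\tfrac3{\sqrt{42}}\,X_4,
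\]
and that $X_2',X_4'$ lie in the real span of $X_1,X_3$. The other two Frenet
equations follow by skew-symmetry. So this is the Frenet frame, and the
curvatures and the products $\ip{X_j}{JX_k}$ are those stated in (iii). Along a
$v$-line put $Y=J(e_1-\sqrt5\,e_3)/\sqrt6$. Then $M_2$ gives $e_2'=\sqrt2\,Y$
and $Y'=-\sqrt2\,e_2$, and $\ip{e_2}{JY}=0$. This is the circle stated in (iii).

Both curves exist. For fixed $j$, \eqref{system} is a linear ordinary
differential equation with a constant skew-Hermitian matrix. It therefore has a
Hermitian orthonormal solution in $\C^4$ on all of $\R$, and the preceding
computation applies to that solution. Both curves are unique by (U): the
curvatures and complex torsions determine the lifted Frenet equations, by
\eqref{lift}, and also the Hermitian products of $x,X_1,\dots,X_r$. This proves
Theorem~\ref{main}. \qed

\section{The surfaces in cases (i) and (iii)}\label{converse}

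The tori in (ii) are proper-biharmonic and pmc \cite{S}. The proof above also
describes the other two cases exactly.

\begin{proposition}
Let $\rho=4$. Up to unitary maps, the horizontal lifts of the surfaces in
{\rm(i)} are the maps $x=(1,y)/\sqrt2$, where $y$ is a horizontal minimal
immersion into $\Sp^{2n-1}(1)\subset\C^n$. In {\rm(iii)} the lift is
\begin{equation}\label{explicit}
x=\Big(r_+e^{i(\sqrt6-2)u/\sqrt3},\ r_-e^{-i(\sqrt6+2)u/\sqrt3},\
\tfrac1{\sqrt6}\,e^{i(u+3v)/\sqrt3},\
\tfrac1{\sqrt6}\,e^{i(u-3v)/\sqrt3}\Big),
\end{equation}
where $r_\pm^2=(4\pm\sqrt6)/12$. Conversely, all these maps project to
proper-biharmonic pmc surfaces.
\end{proposition}

\begin{proof}
In Step~3 we have $(x,c)=|c|^2=1/2$. Taking $c=(1,0,\dots,0)/\sqrt2$ gives the
stated form. Conversely, for such a map $H=x+\frac12\Delta x=(1,-y)/\sqrt2$, so
$dH=-dx$. The projection is then pmc with $A=I$ and $T=0$, and \eqref{B} holds.

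For $p\in\R^3$, the scalar functions $(1,ip_1,ip_2,ip_3)\,e^{i(p_1u+p_2v)}$
solve \eqref{system} exactly when $p_jp_k=\delta_{jk}+(M_jp)_k$ for $j=1,2$ and
$k=1,2,3$. This holds for
\[
p=\Big(\frac{-2\pm\sqrt6}{\sqrt3},\,0,\,\frac{1\pm\sqrt6}{\sqrt{15}}\Big)
\qquad\text{and}\qquad
p=\frac1{\sqrt3}\big(1,\,\pm3,\,-\sqrt5\big).
\]
The four vectors $(1,p)\in\R^4$ are mutually orthogonal, with squared lengths
$r_+^{-2},r_-^{-2},6,6$. Normalized, these four solutions are the coordinates of
a Hermitian orthonormal solution of \eqref{system} in $\C^4$, whose first vector
is \eqref{explicit}. It is unique up to a unitary map by (U). Conversely, for
this solution \eqref{system} gives \eqref{JH}, $\bar\nabla_{e_1}H=-2e_1$,
$\bar\nabla_{e_2}H=-\frac23e_2$, and
\[
2\sigma_{11}+\tfrac23\sigma_{22}
=-\frac{J(20e_1+4\sqrt5\,e_3)}{\sqrt{27}}=2H-3JT .
\]
So the projection is pmc and satisfies \eqref{B}.
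\end{proof}

The construction in case (i) is the known one from minimal submanifolds of small
hyperspheres; see \cite{BMO,FLMO}. Lawson \cite{L} constructed closed orientable
minimal surfaces of every genus in $\Sp^3(1)\subset\R^4\subset\C^4$. They are
horizontal in $\Sp^7(1)$, so they give closed proper-biharmonic pmc surfaces of
every genus in $\CP^4$. By Gauss--Bonnet, those of genus at least two have $K<0$
somewhere. Thus Theorem~\ref{main} covers strictly more surfaces than the
theorem of \cite{FP}, even among compact ones.

\end{document}
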